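\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ran}{\RR_{\mathrm{an}}}
\newcommand{\Rs}{\RR_{\mathrm{an}^*}}
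\newcommand{\ty}{\widetilde{y}}
\DeclareMathOperator{\cl}{cl}

\title[Stability under integration and a converse]{Stability under integration for convergent generalized power series, and a converse to the Cluckers--Miller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluckers and Miller proved that sums of products of globally subanalytic functions and their logarithms are stable under integration. Our first theorem extends this to the structure $\Rs$ of all convergent generalized power series: we describe the smallest stable class containing its definable functions, with no condition on the exponents. The second theorem determines the supports for which logarithms alone suffice. We then characterize the polynomially bounded o-minimal expansions of $\Ran$ for which logarithms suffice, and show that in them every smooth definable function is analytic. Finally, no o-minimal expansion of $\Rs$ is closed under integration, even up to logarithms.
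\end{abstract}

\maketitle

\section{Introduction}

Integration with respect to some of the variables usually leads out of an o-minimal structure. For the structure $\Ran$ of globally subanalytic sets it does not lead far. Cluckers and Miller \cite{CM} proved that the algebras generated by the globally subanalytic functions and their logarithms are stable under parameterized integration, and they remarked that they knew no other example of this behavior. This raises two questions. What should take the place of the logarithm when the integrands come from a larger structure? And for which structures is the logarithm enough?

In this paper we answer the first question for the structure $\Rs$ of van den Dries and Speissegger \cite{DS98}. It contains all real power functions, Dirichlet series such as $\zeta(-\log t)$ near $t=0$, and series whose exponents accumulate. The logarithm has to be replaced by series of divided differences of power functions. For the second question we give a criterion valid in every polynomially bounded o-minimal expansion of $\Ran$, and we deduce that stability forces analyticity.

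\subsection{The Main Results}

Throughout, a {\bf structure} is an o-minimal expansion of $\Ran$. Definable means definable with parameters, and structures with the same definable sets are identified. The field of exponents of a structure is the set of $r\in\RR$ such that $t\mapsto t^r$ is definable on $(0,+\infty)$.

\begin{definition}
Let $\cS$ be a structure and $X$ a definable set. The algebra $\C_\cS(X)$ of {\bf constructible functions} is generated by the definable functions on $X$ and the logarithms of the positive ones. We call $\cS$ {\bf stable under integration} if $x\mapsto\int_{\RR^m}f(x,y)\,dy$ lies in $\C_\cS(X)$ whenever $f\in\C_\cS(X\times\RR^m)$ and $f(x,\cdot)$ is integrable for all $x\in X$.
\end{definition}

Thus \cite[Theorem 1.3]{CM} says that $\Ran$ is stable under integration.

\begin{definitions}
Let $K$ be a subfield of $\RR$. A {\bf system of supports} over $K$ is a collection $\E$ of well-ordered subsets of $K\cap[0,+\infty)$ with the following properties. It contains $\{1\}$. If $E,E'\in\E$ and $0<r\in K$, then it contains all subsets of $E$, the sets $E\cup E'$, $rE$ and $(E-r)\cap[0,+\infty)$, and the additive monoid generated by $E$.

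An {\bf $\E$-series} in generalized variables $T=(T_1,\ldots,T_q)$ and ordinary variables $U=(U_1,\ldots,U_k)$ is a real series $F=\sum a_{\alpha,j}T^\alpha U^j$, indexed by $E^q\times\NN^k$ for some $E\in\E$, such that
\[
\|F\|_\rho:=\sum|a_{\alpha,j}|\rho^{|\alpha|+|j|}<\infty\quad\text{for some }\rho>0 .
\]
Let $\RR_\E$ be the expansion of the real field by all $\E$-series $F(T)$ with $\|F\|_\rho<\infty$ for some $\rho>1$, regarded as functions on $[0,1]^q$ and extended by zero.
\end{definitions}

If $\E$ consists of all well-ordered subsets of $[0,+\infty)$, then $\RR_\E=\Rs$. Hence every $\RR_\E$ is a polynomially bounded structure, by \cite{DS98}. If $\E$ consists of the subsets of finitely generated submonoids of $K\cap[0,+\infty)$, then $\RR_\E$ is the expansion $\Ran^K$ of $\Ran$ by the powers $t^r$, $r\in K$.

\begin{definitions}
For $\lambda=(\lambda_0,\ldots,\lambda_k)\in\RR^{k+1}$ and $t>0$, the {\bf compensator} $t^{[\lambda]}$ is the divided difference of $s\mapsto t^s$ at the nodes $\lambda_0,\ldots,\lambda_k$, which may be repeated. For instance,
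\[
t^{[\alpha]}=t^\alpha,\qquad t^{[\alpha,\beta]}=\frac{t^\alpha-t^\beta}{\alpha-\beta},\qquad t^{[0,0]}=\log t .
\]
A {\bf compensated series} is a function on $(0,1]^q$ of the form
\[
\Phi(t)=\sum_\lambda a_\lambda\, t_1^{[\lambda^1]}\cdots t_q^{[\lambda^q]},\qquad \sum_\lambda|a_\lambda|\rho^{|\lambda|}<\infty\ \text{ for some }\rho>1 .
\]
Here $\lambda^i$ runs over $E^{k_i+1}$ for fixed $E\in\E$ and $k_i\in\NN$, and $|\lambda|$ is the sum of all the nodes. For $X$ definable in $\RR_\E$, the algebra $\D_\E(X)$ of {\bf compensated functions} is generated by the definable functions on $X$ and the functions $\Phi\circ t$, where $\Phi$ is a compensated series and $t:X\to(0,1]^q$ is definable.
\end{definitions}

Every constructible function of $\RR_\E$ is compensated. Our first theorem shows that the compensated functions form the smallest class that contains the definable functions and is closed under parameterized integration.

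\begin{theorem}[Stability under integration]\label{thm:main}
Let $\E$ be any system of supports, and let $f\in\D_\E(X\times\RR^m)$. There is $g\in\D_\E(X)$ such that
\[
g(x)=\int_{\RR^m}f(x,y)\,dy
\]
for every $x\in X$ for which $f(x,\cdot)$ is integrable. Conversely, every function in $\D_\E(X)$ is the parameterized integral of a function definable in $\RR_\E$.
\end{theorem}

Call $E\subset[0,+\infty)$ {\bf separated} if there is $C>0$ such that $\beta-\alpha\geq e^{-C(1+\beta)}$ for all $\alpha<\beta$ in $E$.

\begin{theorem}[When logarithms suffice]\label{thm:log}
The structure $\RR_\E$ is stable under integration if and only if every $E\in\E$ is separated. In that case the compensated functions are exactly the constructible functions.
\end{theorem}

For $\Ran^K$ the condition says that $K$ is {\bf Diophantine}: for each $r\in K^k$ there is $C>0$ such that $|n\cdot r|\geq e^{-C|n|}$ whenever $n\in\ZZ^k$ and $n\cdot r\neq0$. The field of real algebraic numbers is Diophantine, and $\RR$ is not. The case $K=\QQ$ is the theorem of Cluckers and Miller, which we do not use.

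Theorem \ref{thm:log} also gives stable structures of a new kind. Let $\E$ consist of the sets $E\subset\QQ\cap[0,+\infty)$ such that $E\cap[0,R]$ has a common denominator at most $e^{C(1+R)}$, with $C$ independent of $R$. This is a system of separated supports. The structure $\RR_\E$ defines $\sum_n t^{n+2^{-n}}$ near $0$, so it is not a reduct of $\Ran^\RR$.

The next two theorems assume nothing about how the structure is generated.

\begin{theorem}[Criterion for stability]\label{thm:crit}
For a polynomially bounded structure $\cS$, the following are equivalent.
\begin{enumerate}
\item $\cS$ is stable under integration.
\item For every bounded definable $f:X\times[0,1]\to\RR$, the function $x\mapsto\int_0^1f(x,y)\,dy$ is definable in $(\cS,\exp)$.
\item For every definable $f:X\times\RR\to\RR$ there is a cell decomposition of $X\times\RR$ such that, on each cell with open fibers over $X$,
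\[
f(x,y)=\partial_yQ(x,y)+\frac{c(x)}{y-\theta(x)}
\]
for some definable $Q$, $c$ and $\theta$, with $Q$ of class $C^1$ in $y$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\cS$ be a polynomially bounded structure that is stable under integration. Then:
\begin{enumerate}
\item every definable $C^\infty$ function on an open set or on a closed cube is analytic;
\item $\cS$ has analytic cell decomposition;
\item the field of exponents of $\cS$ is Diophantine.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:log} and \ref{thm:rigid} immediately give the following.

\begin{corollary}[Classification]\label{cor:class}
Let $\cS$ be a polynomially bounded structure generated by power functions and by $C^\infty$ functions on closed cubes. Then $\cS$ is stable under integration if and only if $\cS=\Ran^K$ for a Diophantine field $K$.
\end{corollary}

In particular, $\Ran$ is the only stable structure of this kind with rational exponents. By Theorem \ref{thm:rigid}, stability fails for the multisummable structure of \cite{DS00}, for the nonanalytic Denjoy--Carleman structures of \cite{RSW}, for $\Ran^\RR$, and for all polynomially bounded expansions of these.

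We also obtain counterparts of the results of \cite{CM} on integrability and decay.

\begin{proposition}[Integrability and decay rates]\label{prop:decay}
Let $f\in\D_\E(X\times\RR)$.
\begin{enumerate}
\item The set of $x$ such that $f(x,\cdot)$ is integrable is the zero set of a function in $\D_\E(X)$.
\item For each $x$, as $y\to+\infty$, either $f(x,y)$ is eventually zero or $f(x,y)\sim cy^\gamma(\log y)^j$ for some $c\neq0$, $\gamma\in\RR$ and $j\in\NN$.
\item There is $\epsilon>0$ such that $f(x,y)=o(y^{-\epsilon})$ for every $x$ with $\lim_{y\to+\infty}f(x,y)=0$.
\end{enumerate}
\end{proposition}

\subsection{Some context}

The theorem of \cite{CM} builds on work of Lion and Rolin \cite{LR97}, \cite{LR98} and of Comte, Lion and Rolin \cite{CLR}. Its version without a global integrability assumption is in \cite{CM2}, and Kaiser \cite{K13} found a smaller class adapted to semialgebraic integrands. Larger stable classes have been built from oscillatory exponentials of subanalytic functions \cite{CCMRS} and from their real or complex powers \cite{CCRS}. In those classes the domains remain subanalytic, and irrational powers cannot be substituted into subanalytic functions.

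Such substitutions produce small denominators. Soufflet \cite{So02} gave an integral of a function of $\Ran^\RR$ that has a divergent expansion and is not definable in $(\Ran,\exp)$. In \cite{So03} he proved non-oscillation for almost all choices of finitely many exponents. Kaiser \cite{K12} showed that the integrals are definable in $(\Ran,\exp)$ when the exponents are algebraic. For finitely generated supports, the idea behind both directions of Theorem \ref{thm:log} is therefore due to these authors. To our knowledge, the treatment of arbitrary well-ordered supports and Theorems \ref{thm:crit} and \ref{thm:rigid} are new.

Compensators were introduced in the theory of dynamical systems. We take from \'Ecalle \cite{Ec} the idea of using them to absorb small denominators.

\subsection{The exponential case}

Proposition \ref{prop:decay}(ii) fails as soon as a square root of a logarithm is allowed in the integrand. We write the example in logarithmic coordinates.

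\begin{example}\label{ex:osc}
Let $a_n=(-1/3)^n$, and let $1>\epsilon_1>\epsilon_2>\cdots>0$. The set $\{1-\epsilon_n\}$ is well-ordered, so
\[
g_1(z)=\sum_{n\geq1} a_ne^{\epsilon_nz}\quad\text{and}\quad g_2(z)=\sum_{n\geq1} a_n\sqrt{\epsilon_n}\,e^{\epsilon_nz}
\]
are definable on $[0,+\infty)$ in $(\Rs,\exp)$. Termwise integration gives
\[
G(z):=g_1(z)-\int_0^z\frac{g_2(y)\,dy}{\sqrt{\pi(z-y)}}=\sum_{n\geq1} a_n\psi(\epsilon_nz),\qquad
\psi(u):=\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{\pi(s+u)}} .
\]
The function $\psi$ decreases continuously from $\psi(0)=1$ to $0$. Given $\epsilon_1,\ldots,\epsilon_{n-1}$, choose $z_n>n$ with $\sum_{j<n}3^{-j}\psi(\epsilon_jz_n)<3^{-n}/4$. Then choose $\epsilon_n$ so small that $\psi(\epsilon_nz_n)>3/4$. Since $\sum_{j>n}3^{-j}=3^{-n}/2$, the sign of $G(z_n)$ is $(-1)^n$. Thus $G$ is not definable in any o-minimal structure.
\end{example}

\begin{corollary}
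No o-minimal expansion of $\Rs$ is stable under integration.
\end{corollary}

\begin{proof}
By \cite{MiE}, such an expansion is polynomially bounded or defines $\exp$. In the first case apply Theorem \ref{thm:rigid}(iii). In the second case all constructible functions are definable, and Example \ref{ex:osc} applies.
\end{proof}

We leave three questions open. We do not prove that the compensated functions generate an o-minimal structure. Outside Theorem \ref{thm:log} and Corollary \ref{cor:class}, we have a criterion for the stable polynomially bounded structures but no list of them. And we do not decide whether some structure that defines $\exp$ is stable under integration.

\subsection{Our Method}

Section \ref{s:prep} proves a preparation theorem for $\RR_\E$ in the style of \cite{LR97}, with convergent series as units. We argue along a valuation, using a variant of the monomialization algorithms of \cite{DS98} and \cite{RS} in which only the parameters are transformed. Section \ref{s:comp} extends the preparation to compensated functions. In Section \ref{s:spec} we regard a compensated series as the Laplace transform of a distribution with well-ordered support, which controls cancellation even when exponents accumulate. Theorems \ref{thm:main} and \ref{thm:log} follow in Section \ref{s:main}.

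The proof of Theorem \ref{thm:crit} in Section \ref{s:crit} is modeled on Liouville's theorem on elementary integrals; see \cite{Ro}. Theorem \ref{thm:rigid} is proved in Sections \ref{s:res} and \ref{s:rigid}. There we integrate a definable germ against a Cauchy kernel and extract the coefficient of the logarithm. This coefficient is a definable function of a complex variable. It turns out to be holomorphic, and its Taylor series controls the expansion of the germ.

\section{Preparation of definable functions}\label{s:prep}

In Sections \ref{s:prep}--\ref{s:main} we fix a system of supports $\E$ over $K$, and definable means definable in $\RR_\E$.

\begin{definitions}
Write $(x,y)$ for the coordinates on $\RR^n\times\RR$. A cell is {\bf thin} if it is a graph over its base, and {\bf fat} otherwise. A {\bf center} for a fat cell $A$ is a definable function $\theta$ on its base such that $y-\theta(x)$ has constant nonzero sign on $A$. We then write $\ty=|y-\theta(x)|$.
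\end{definitions}

\begin{theorem}\label{thm:prep}
Let $\F$ be a finite set of definable functions on $X\subset\RR^{n+1}$, and let $\delta>0$. There is a finite partition of $X$ into cells such that each fat cell $A$ has a center for which every $f\in\F$ has the form
\[
f(x,y)=c(x)\,\ty^{\,r}\,V\bigl(c_1(x)\ty^{\,r_1},\ldots,c_q(x)\ty^{\,r_q}\bigr)
\]
on $A$. Here $c$ and the $c_i$ are definable, $r,r_i\in K$, the arguments of $V$ lie in $(0,1]$, and $V$ is an $\E$-series with $\|V-1\|_2<\delta$.
\end{theorem}

We use the following operations on convergent generalized series from \cite[Sections 4--6]{DS98}:
\begin{itemize}
\item sums, products, subseries, and division by a monomial that divides the series;
\item substitution of series without constant term for ordinary variables;
\item the substitution $T_i\mapsto T_i(c+U)$ with $c>0$, and re-expansion at a point inside the domain of convergence;
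\item implicit functions and Weierstrass preparation in an ordinary variable.
\end{itemize}
Division shifts the exponents of the generalized variables. The other operations keep them in the monoid generated by the exponents of the data. So all these operations preserve $\E$-series. We also use Dickson's lemma \cite[Lemma 4.2]{DS98}: if $E$ is well-ordered, every subset of $E^q$ has finitely many minimal elements for the product order, and each of its elements lies above one of them.

Give $\RR_\E$ the language of ordered rings with symbols for the real numbers, the generating series and the powers $t^r$, $r\in K$. Let $M$ be a model of its theory and $N$ a substructure. Let $v$ be the valuation on $M$ whose valuation ring is the convex hull of $\RR$. Then $N$ is a field with residue field $\RR$, and $v(N^\times)$ is a $K$-vector space. Moreover $N$ is closed under $\E$-series at infinitesimal arguments. In particular it is henselian, and therefore real closed.

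\begin{definitions}
Let $0<y\in M$ with $v(y)\notin v(N^\times)$. A {\bf frame} is a pair $(m,u)$, where $m_1,\ldots,m_p\in N$ are positive with $K$-linearly independent valuations, and $u_1,\ldots,u_k\in N$ are infinitesimal. Order the monomials $Z^\mu Y^\gamma$, for $(\mu,\gamma)\in K^{p+1}$, by their values at $(m,y)$. Distinct monomials have values of distinct valuations. A monomial is {\bf small} if its value is infinitesimal. Let $\B(m,u)$ be the ring of formal series in $(Z,Y,U)$ of the form
\begin{equation}\label{eq:G}
G=\fm\cdot F(\fn_1,\ldots,\fn_q,U),
\end{equation}
with $\fm$ a monomial, $\fn_1,\ldots,\fn_q$ small monomials, and $F$ an $\E$-series. Call $G$ {\bf normal} if $G=0$ or if we can take $F(0)\neq0$.

A {\bf substitution} from $(m,u)$ to a frame $(m',u')$ replaces each $U_i$ by a series $F_i(\fn',U')$ with value $u_i$ at $(m',u')$. We require that $m'$ extend $m$, that $u'$ be no longer than $u$, that $F_i(0)=0$, and that $\fn'$ consist of small monomials free of $Y$.
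\end{definitions}

By Dickson's lemma, each monomial in \eqref{eq:G} comes from finitely many terms of $F$. The value $G(m,y,u)\in M$ depends only on the formal series $G$. Indeed, if $G=0$, then by absolute convergence the right side of \eqref{eq:G} vanishes at all real points where the $\fn_i$ and $U$ are small enough, and this transfers to $M$. Substitutions can be composed. They preserve values, normality, and the grading by powers of $Y$.

\begin{lemma}\label{lem:lead}
Every nonzero $G\in\B(m,u)$ has a representation \eqref{eq:G} with $F(0,U)\neq0$.
\end{lemma}

We call $F(0,U)$ the {\bf leading coefficient} of $G$.

\begin{proof}
We may write $G=\sum_{\alpha\in E^q}c_\alpha(U)\fn^\alpha$. By Dickson's lemma there is a largest monomial $\fm$ whose coefficient $c(U)$ in $G$ is nonzero. The terms with $\fn^\alpha>\fm$ cancel. Let $\alpha^1,\ldots,\alpha^s$ be the minimal elements of $\{\alpha:\fn^\alpha<\fm\}$, and assign each element of this set to some $\alpha^j$ below it. This gives $\E$-series $F_j$ with
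\[
G=\fm\Bigl(c(U)+\sum_j(\fn^{\alpha^j}/\fm)F_j(\fn,U)\Bigr),
\]
and the monomials $\fn^{\alpha^j}/\fm$ are small.
\end{proof}

\begin{lemma}\label{lem:mono}
Every $G\in\B(m,u)$ becomes normal after a substitution.
\end{lemma}

\begin{proof}
We may assume $G\neq 0$. We induct on the length $k$ of $u$, and then on the order $d$ of the leading coefficient at $U=0$. If $d=0$, in particular if $k=0$, we are done. Let $d>0$, and write $U=(U',U_k)$. After division by a monomial and a linear change of $U$, we have $G=F(\fn,U)$, where $F(0,0,U_k)$ has order $d$.

Let $F^0$ be the subseries of $F$ formed by the terms $T^\alpha U^j$ for which $\fn^\alpha$ is free of $Y$. Then $F^0(0,U)=F(0,U)$. Let $U_k=\Theta(T,U')$, with $\Theta(0)=0$, solve $\partial_{U_k}^{d-1}F^0=0$. The exponents of $T$ in $\Theta$ are sums of exponents of $T$ in $F^0$, so the series $\Theta(\fn,U')$ is free of $Y$.

We claim that this series can be written with small monomials free of $Y$. If the exponents of $Y$ in $\fn_1,\ldots,\fn_q$ do not take both signs, only the $\fn_i$ free of $Y$ occur in it. If they take both signs, the smallness of the $\fn_i$ says that $v(y)$ lies in an open interval with endpoints in the span of $v(m)$. The midpoint is some $v(m^\nu)$, and we may replace $Y$ by $Z^\nu$ in each $\fn_i$. This proves the claim.

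Hence $U_k\mapsto U_k+\Theta(\fn,U')$ is a substitution. After it,
\[
G=\sum_{i=0}^dG_iU_k^i ,
\]
where $G_0,\ldots,G_{d-1}$ are free of $U_k$, the series $G_d$ is normal with $\fm=1$, and $G_{d-1}$ has no term of degree $0$ in $Y$. By the induction on $k$, substitutions that keep $U_k$ make $G_0,\ldots,G_{d-1}$ normal. We may assume that they do not shorten $u$. Write each nonzero $G_i$ as $\fm_iF_i$ with $F_i(0)\neq0$, where $\fm_d=1$.

If $u_k=0$, substitute $U_k=0$. If $v(u_k)$ is outside the span of $v(m)$, append $|u_k|$ to $m$ and substitute $U_k=\pm Z_{p+1}$. In both cases $k$ drops. Otherwise $u_k=m^\nu(c+u_k')$, with $c\in\RR\setminus\{0\}$ and $u_k'$ infinitesimal, and we substitute $U_k\mapsto Z^\nu(c+U_k)$. Let $I$ be the set of $i$ for which $\fm_iZ^{i\nu}$ is largest. The new leading coefficient, restricted to $U'=0$, is the nonzero polynomial
\[
\sum_{i\in I}F_i(0)(c+U_k)^i .
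\]
Its order is less than $d$ unless it is a constant multiple of $((c+U_k)-c)^d$. That would require $d-1,d\in I$, and so $\fm_{d-1}=Z^\nu$. This is impossible, since $G_{d-1}$ has no term of degree $0$ in $Y$. Thus $d$ drops.
\end{proof}

Now let $y\in M\setminus N$ be arbitrary. In the {\bf valuational case} there is $\theta\in N$ with $v(y-\theta)\notin v(N^\times)$. We fix it and put $\ty=|y-\theta|$. Otherwise we are in the {\bf immediate case}, and $\{v(y-\theta):\theta\in N\}$ has no maximum.

A {\bf series expression} is an $\E$-series $F$ evaluated at infinitesimal arguments of the following kind. In the valuational case, the generalized arguments have the form $c\ty^{\,r}$ with $0<c\in N$ and $r\in K$, and the ordinary arguments lie in $N$. In the immediate case all arguments lie in $N$, except for one ordinary argument $z=(y-\theta)/\rho$ with $\theta,\rho\in N$ and $\rho>0$. If $z'=(y-\theta')/\rho'$ is another such argument and $\rho'\leq\rho$, then $z$ is a series expression in $z'$. So finitely many expressions can be given a common $z$.

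A {\bf prepared expression} is $c\ty^{\,r}$ times a series expression with $F(0)=1$. Here $c\in N$ and $r\in K$, and the factor $\ty^{\,r}$ is omitted in the immediate case.

\begin{proposition}\label{prop:terms}
Every term in $y$ with parameters from $N$ equals a prepared expression. The same identity holds for every realization of the cut of $y$ over $N$, in every model containing $N$.
\end{proposition}

\begin{proof}
We first prepare a series expression. Choose $m$ so that $v(m)$ is a basis of the span of the valuations of the coefficients $c$ of its generalized arguments. Write each such $c$ as $m^\mu(c_0+u)$, with $c_0>0$ real and $u$ infinitesimal. In the valuational case the expression is now the value of some $G\in\B(m,u)$ at $(m,\ty,u)$, and Lemma \ref{lem:mono} applies.

In the immediate case, let $G$ be the series obtained by writing $Y$ for $z$. In an elementary extension, take an infinitesimal $y^*$ larger than all infinitesimals of $N$. Apply Lemma \ref{lem:mono} with $y^*$ in place of $y$, so that $G$ becomes normal. Suppose $G\neq0$. Lemma \ref{lem:lead}, with $Y$ regarded as an ordinary variable, gives $G=Z^\mu F(\fn,U,Y)$ with $\fn$ free of $Y$ and $F(0,U,Y)\neq0$. Every small monomial free of $Y$ has value below all powers of $y^*$. So the leading coefficient of $G$ with respect to $y^*$ is the first nonzero coefficient of $F(0,U,Y)$ in powers of $Y$. By normality, $F(0,0,Y)\neq0$.

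Weierstrass preparation now writes our expression as $P(y)$ times a series expression with constant term $1$, where $P$ is a nonzero polynomial over $N$. Its roots $\zeta$ lie in $N[\sqrt{-1}]$. Choose $\theta',\rho'\in N$ with $0<\rho'\leq\rho$ and
\[
v(y-\theta')>v(\rho')>v(y-\operatorname{Re}\zeta)\quad\text{for all }\zeta .
\]
Then $P(y)=P(\theta')\prod_\zeta\bigl(1+\rho'z'/(\theta'-\zeta)\bigr)$ is prepared.

We now induct on terms. Products and powers of prepared expressions are prepared. A sum of two of them is $c\ty^{\,r}$ times a series expression, as one sees by factoring out a monomial of least valuation. So it can be prepared, and this covers the term $y$ itself. Finally, consider a generating series applied to prepared expressions $\tau_i$. Preparing $1-\tau_i$ decides whether all $\tau_i$ lie in $[0,1]$. If they do, re-expansion at their standard parts gives a series expression.

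Every choice made above depends only on $N$ and the cut of $y$. Every identity used is an instance of an identity between convergent series. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prep}]
By Proposition \ref{prop:terms}, the quantifier-free type of an element over a substructure is determined by its cut. So an embedding of a substructure into a sufficiently saturated model extends to one more element, and the theory eliminates quantifiers; compare \cite{RS}. An element outside a substructure is not the only realization of its cut in a saturated extension. Hence substructures are definably closed.

Let $(x,y)\in X(M)$, and let $N$ be generated by $x$. If $y\in N$, the point lies on the graph of a definable function of $x$. Otherwise each $f(x,y)$ is the value of a term, so these values are prepared expressions with a common center. Delete the arguments that vanish, and absorb the signs of the others into the series. If $F(0)=1$, then $\|F-1\|_\rho\to0$ as $\rho\to0$. So multiplying the infinitesimal arguments by a large real constant, and rescaling the series accordingly, gives $\|V-1\|_2<\delta$.

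Thus every type in $X$ contains a graph or a definable set on which the required formulas hold. By compactness finitely many such sets cover $X$. Take a cell decomposition compatible with them.
\end{proof}

\section{Preparation of compensated functions}\label{s:comp}

Write $\varphi[\lambda]$ for the divided difference of a smooth function $\varphi$ at $\lambda=(\lambda_0,\ldots,\lambda_k)$. The Hermite--Genocchi formula states that
\begin{equation}\label{eq:HG}
\varphi[\lambda]=\int_{\Delta_k}\varphi^{(k)}(\sigma\cdot\lambda)\,d\sigma ,
\end{equation}
where $\Delta_k\subset\RR^{k+1}$ is the standard simplex, with mass $1/k!$. Hence $|t^{[\lambda]}|\leq t^{\min\lambda}|\log t|^k$ for $0<t\leq1$, and compensated series converge absolutely and locally uniformly.

\begin{lemma}\label{lem:id}
For $\lambda\in\RR^{k+1}$, $\mu\in\RR^{l+1}$ and positive $r,s,t,a,b$,
\begin{align}
(t^r)^{[\lambda]}&=r^kt^{[r\lambda]},\label{eq:pow}\\
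(st)^{[\lambda]}&=\sum_{j=0}^ks^{[\lambda_0,\ldots,\lambda_j]}\,t^{[\lambda_j,\ldots,\lambda_k]},\label{eq:leib}\\
t^{[\lambda]}t^{[\mu]}&=\sum t^{[\lambda_{i_0}+\mu_{j_0},\ldots,\lambda_{i_{k+l}}+\mu_{j_{k+l}}]},\label{eq:prod}\\
\int_a^b(a/y)^{[\lambda]}(y/b)^{[\mu]}\,\frac{dy}{y}&=-(a/b)^{[\lambda,\mu]} .\label{eq:int}
\end{align}
The sum in \eqref{eq:prod} is over the increasing lattice paths $(i_\nu,j_\nu)_\nu$ from $(0,0)$ to $(k,l)$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:pow} follows from \eqref{eq:HG}, and \eqref{eq:leib} is the Leibniz rule for divided differences. Formula \eqref{eq:prod} follows from \eqref{eq:HG} and the standard triangulation of $\Delta_k\times\Delta_l$. For $k=l=0$, \eqref{eq:int} is a direct computation. Taking divided differences in each of the two exponents gives the general case.
\end{proof}

In each identity the nodes on the right have sum at most a constant times the sum of the nodes on the left. The constant, the coefficients and the number of terms depend only on $k$, $l$ and $r$. So for $r\in K$, applying these identities termwise to a compensated series gives a finite sum of compensated series.

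\begin{theorem}\label{thm:compPrep}
Let $f\in\D_\E(X\times\RR)$. There is a finite partition of $X\times\RR$ into cells with the following properties. Each fat cell has a center and is given by $a(x)<\ty<b(x)$ on one side of it. Either $a=0$ or $a>0$ throughout, either $b=+\infty$ or $b<+\infty$ throughout, and $(a,b)\neq(0,+\infty)$. On this cell, $f$ is a finite sum of terms
\begin{equation}\label{eq:term}
g(x)\,\ty^{\,r}\,\Phi\bigl(w(x),\,a(x)/\ty,\,\ty/b(x)\bigr),
\end{equation}
with $g$ and the tuple $w$ definable, $r\in K$, and $\Phi$ a compensated series. The argument $a/\ty$ is omitted if $a=0$, and $\ty/b$ is omitted if $b=+\infty$.
\end{theorem}

\begin{proof}
A product of compensated series in disjoint variables is a compensated series. So $f$ is a finite sum of terms $h\cdot\Phi(t_1,\ldots,t_q)$ with $h$ and the $t_i$ definable. Let $\rho>1$ be a radius that works for all these $\Phi$. Choose $\delta>0$ such that $\delta':=-2\log(1-\delta)$ is less than $\min(1,\log\rho)$. Apply Theorem \ref{thm:prep} to all the $h$ and $t_i$, and subdivide the cells to obtain the conditions on $a$ and $b$.

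On a fat cell, $t_i=c\ty^{\,r}V(s)$, where $s$ is the tuple of arguments. Put $t_i'=(1-\delta)c\ty^{\,r}$ and $W=V/(1-\delta)$. Then $t_i=t_i'W(s)$, with $t_i'\in(0,1]$ and $\|\log W\|_2\leq\delta'$. By \eqref{eq:HG}, each $W^{[\mu]}$ with nonnegative nodes is an $\E$-series, its support lies in a set independent of $\mu$, and $\|W^{[\mu]}\|_2\leq e^{\delta'|\mu|}$. So \eqref{eq:leib} turns $\Phi(t)$ into a finite sum of compensated series in $(t',s)$, with radius $\min(2,\rho e^{-\delta'})>1$. The unit of $h$ is a compensated series too.

Every argument is now of the form $c(x)\ty^{\,r}$ with values in $(0,1]$. If $r>0$, then $b<+\infty$, and the argument equals $(cb^r)(\ty/b)^r$ with $cb^r\leq1$. If $r<0$, then $a>0$, and it equals $(ca^r)(a/\ty)^{-r}$ with $ca^r\leq 1$. Now apply \eqref{eq:leib}, \eqref{eq:pow} and \eqref{eq:prod}.
\end{proof}

\section{Integrability of compensated series}\label{s:spec}

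In this section $E\subset[0,+\infty)$ is well-ordered, and
\[
\Psi(t)=\sum_\lambda c_\lambda t^{[\lambda]},\qquad\sum_\lambda|c_\lambda|<\infty ,
\]
where $\lambda$ runs over the tuples from $E$ of length at most $k+1$. Put $\tau(\varphi)=\sum_\lambda c_\lambda\varphi[\lambda]$, so that $\Psi(t)=\tau(s\mapsto t^s)$. By \eqref{eq:HG},
\begin{equation}\label{eq:tau}
|\tau(\varphi)|\leq C\max_{j\leq k}\,\sup_{s\geq0}|\varphi^{(j)}(s)| .
\end{equation}
So $\tau$ defines a distribution on $\RR$. We call its support the {\bf spectrum} of $\Psi$. The spectrum lies in the closure $\cl(E)$, which is well-ordered.

\begin{lemma}\label{lem:asymp}
If the spectrum is empty, then $\Psi=0$ on $(0,1)$. Otherwise $\Psi(t)\sim ct^\beta(\log t)^j$ as $t\to0$, where $\beta$ is the least point of the spectrum, $c\neq0$ and $j\in\NN$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,R]$ and to $1$ near $+\infty$. By \eqref{eq:tau},
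\[
|\tau(\chi(s)t^s)|\leq C_\chi\, t^R(1+|\log t|)^k ,
\]
and $C_\chi$ does not change when $\chi$ is translated. If the spectrum is empty, the left side is $|\Psi(t)|$, and we let $R\to+\infty$. Otherwise $\beta$ is isolated in the spectrum. Take $R>\beta$, and take $\chi=1$ near the rest of the spectrum. Then $(1-\chi)\tau$ is a nonzero distribution supported at $\beta$. Its value on $t^s$ is $t^\beta$ times a nonzero polynomial in $\log t$.
\end{proof}

Fix $r\geq0$. Choose $\epsilon>0$ such that $E$ does not meet $(r,r+3\epsilon)$. Choose a smooth $\chi$ equal to $0$ on $(-\infty,r+\epsilon]$ and to $1$ on $[r+2\epsilon,+\infty)$. These choices do not depend on the $c_\lambda$. Put
\[
\Psi^-(t)=\tau\bigl((1-\chi(s))t^s\bigr),\qquad \varphi_r(s)=\frac{\chi(s)}{s-r}.
\]

\begin{proposition}\label{prop:int}
The function $t^{-r-1}\Psi(t)$ is integrable on $(0,1)$ if and only if $\Psi^-=0$. In that case
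\[
\int_0^1t^{-r}\Psi(t)\,\frac{dt}{t}=\sum_\lambda c_\lambda\,\varphi_r[\lambda] .
\]
The numbers $\varphi_r[\lambda]$ are bounded.
\end{proposition}

\begin{proof}
We have $\Psi-\Psi^-=o(t^r)$. If the spectrum meets $[0,r]$, Lemma \ref{lem:asymp} shows that integrability fails and that $\Psi^-\neq0$. Otherwise the spectrum misses the support of $1-\chi$, so $\Psi^-=0$ and $\Psi(t)=\sum_\lambda c_\lambda(\chi(s)t^s)[\lambda]$. These divided differences are $O(t^{r+\epsilon/2})$ uniformly in $\lambda$. So we may integrate termwise, using $\int_0^1\chi(s)t^{s-r-1}dt=\varphi_r(s)$. The last assertion follows from \eqref{eq:HG}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:log} and Proposition \ref{prop:decay}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $m=1$. Compensated functions can be extended by zero, so it suffices to treat one fat cell from Theorem \ref{thm:compPrep}. We integrate $\ty f$ against $d\ty/\ty$. By \eqref{eq:prod}, a nonnegative power of $a/\ty$ or of $\ty/b$ with exponent in $K$ can be absorbed into $\Phi$.

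Suppose that $0<a<b<+\infty$. Then we may assume $r=0$ in each term \eqref{eq:term} of $\ty f$. By \eqref{eq:int}, the integral of such a term is $g(x)$ times a compensated series in $(w(x),a(x)/b(x))$.

Otherwise put $t=\ty/b$ if $a=0$, and $t=a/\ty$ if $b=+\infty$. For a single $r\geq0$ in $K$ we can write
\begin{equation}\label{eq:end}
\ty f=t^{-r}\Psi_x(t),\qquad\Psi_x(t)=\sum_jg_j(x)\Phi_j(w(x),t).
\end{equation}
Proposition \ref{prop:int} applies to $\Psi_x$, with $E$ and $\chi$ independent of $x$. Whenever the integral exists, it is obtained by replacing each $t^{[\lambda]}$ in the $\Phi_j$ by the bounded number $\varphi_r[\lambda]$. The result is a function in $\D_\E(X)$.

Now let $m>1$, and apply the case $m=1$ to the last variable to get $g_1\in\D_\E(X\times\RR^{m-1})$. If $f(x,\cdot)$ is integrable, Fubini's theorem shows that $g_1(x,\cdot)$ is integrable and has the same integral. We conclude by induction.

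For the converse, iterating \eqref{eq:int} gives
\[
t^{[\lambda]}=(-1)^k\int_{t<y_1<\cdots<y_k<1}(t/y_1)^{\lambda_0}(y_1/y_2)^{\lambda_1}\cdots y_k^{\lambda_k}\,\frac{dy_1}{y_1}\cdots\frac{dy_k}{y_k}.
\]
Insert this into $h(x)\Phi(t(x))$ and sum under the integral sign. The sum is one of the generating series of $\RR_\E$, evaluated at definable arguments in $(0,1]$. A finite sum of such integrals is a single integral, after taking products of the domains with unit cubes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Only the cells with $a=0$ or $b=+\infty$ affect integrability. On such a cell use \eqref{eq:end}. By the Leibniz rule, $((1-\chi(s))t^s)[\lambda]$ is a combination of the $t^{[\lambda_j,\ldots,\lambda_k]}$ with bounded coefficients. So $(x,t)\mapsto\Psi^-_x(t)$ is a compensated function. It is analytic in $t$, since $(1-\chi)\tau$ has compact support. The sum over these cells of $\int_{1/2}^1\Psi_x^-(t)^2dt$, extended by zero, lies in $\D_\E(X)$ by Theorem \ref{thm:main}. By Proposition \ref{prop:int}, its zero set is the one required in (i).

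Statement (ii) is Lemma \ref{lem:asymp}. For (iii), write $f$ itself in the form $t^{-r}\Psi_x(t)$ on each cell that is unbounded above. If $f(x,y)\to0$, the spectrum of $\Psi_x$ misses $[0,r]$. It then lies in $[r+3\epsilon,+\infty)$, with $\epsilon$ independent of $x$.
\end{proof}

The next lemma is used for both Theorem \ref{thm:log} and Theorem \ref{thm:rigid}. Recall from \cite{MiE} that in a polynomially bounded structure, every nonzero definable germ at $0^+$ is asymptotic to some $ct^r$, with $r$ in the field of exponents. Hence every constructible germ has the form $\sum_jI_j(t)(\log t)^j$ with the $I_j$ definable, and the nonzero terms of this sum have pairwise different orders of growth.

\begin{lemma}\label{lem:div}
Suppose that $E\in\E$ is not separated, and that $\cS$ is a polynomially bounded structure that expands $\RR_\E$ and is stable under integration. Then there are $\alpha_1<\beta_1<\alpha_2<\beta_2<\cdots$ in $E$ and a germ $I_0$ definable in $\cS$ such that, for every $N$,
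\[
I_0(t)=\sum_{n\leq N}e^{n\alpha_n}(t^{\alpha_n}-t^{\beta_n})+o(t^{\beta_N})\qquad(t\to0).
\]
\end{lemma}

\begin{proof}
Choose $\alpha_n<\beta_n$ in $E$ with $\beta_n-\alpha_n<e^{-2n(1+\beta_n)}$. We may take $\beta_n$ to be the successor of $\alpha_n$ in $E$. Then no value of $\alpha_n$ occurs infinitely often. Since $E$ is well-ordered, a subsequence has the required order. The function
\[
I(t)=-\sum_{n\geq 1}e^{n\alpha_n}(\beta_n-\alpha_n)\,t^{[\alpha_n,\beta_n]}
\]
is a compensated series with $\rho=\sqrt e$. Its tail after $N$ terms is $O(t^{\alpha_{N+1}}|\log t|)$, so $I$ satisfies the displayed estimates. By Theorem \ref{thm:main}, $I$ is the integral of a definable function, so it is constructible for $\cS$. Write $I=\sum_jI_j(\log t)^j$ near $0$. Subtracting the partial sums and comparing orders of growth shows that $I_0$ satisfies the same estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
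Suppose that $\RR_\E$ is stable under integration and that some $E\in\E$ is not separated. Take $I_0$ from Lemma \ref{lem:div}. Near $0$ it is given by a term, by the proof of Theorem \ref{thm:prep}. By Proposition \ref{prop:terms} with $N=\RR$, it is a power of $t$ times an absolutely convergent series with well-ordered support. The coefficient of $t^{\alpha_n}$ in this expansion must be $e^{n\alpha_n}$. But $\sum_ne^{n\alpha_n}\rho^{\alpha_n}$ diverges for every $\rho>0$, a contradiction.

Now suppose that every $E\in\E$ is separated. By Theorem \ref{thm:main} and compactness, it suffices to show that each compensated series $\Phi$ is constructible near each point $c\in[0,1]^q$.

If $c_i=0$, write $t_i^{[\lambda]}$ as the sum of the residues of $t_i^s/\prod_l(s-\lambda_l)$. The distance from $\lambda_l$ to any different node is at least $e^{-C(2+\lambda_l)}$. Hence
\[
t_i^{[\lambda]}=\sum_{l,j\leq k}b_{l,j}\,t_i^{\lambda_l}(\log t_i)^j\qquad\text{with }|b_{l,j}|\leq C_1^{1+\lambda_l},
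\]
where $C_1$ is independent of $\lambda$. If $c_i>0$, then $(c_i+U)^{[\lambda]}$ is a power series in $U$. By \eqref{eq:HG}, its norm at a small fixed radius is $O(\rho^{|\lambda|})$, where $\rho>1$ is the radius of $\Phi$. Substituting these expansions, we find that near $c$ the function $\Phi$ is a polynomial in the $\log t_i$ whose coefficients are $\E$-series.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{s:crit}

From now on $\cS$ is a polynomially bounded structure with field of exponents $K$, and definable means definable in $\cS$. We use three known results.

\begin{itemize}
\item[(A)] \cite[Theorem 2.1]{DS02} Given finitely many definable functions of $(x,y)$, there is a cell decomposition such that on each fat cell, for a common center $\theta$, each function has the form $a(x)|y-\theta(x)|^ru(x,y)$. Here $a$ and $u$ are definable, $r\in K$, and $1/2<u<2$. Note that $\log u$ is definable.
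\item[(B)] \cite[Theorem B]{DS00} The structure $(\cS,\exp)$ is o-minimal. Its definable functions are piecewise compositions of $\exp$, $\log$ and functions definable in $\cS$.
\item[(C)] \cite{MiP} For definable $f(x,t)$, the space of $x$ has a finite definable partition such that on each piece, as $t\to0^+$, either $f(x,t)$ is eventually zero or $f(x,t)\sim a(x)t^r$. Here $a\neq 0$ is definable and $r\in K$ is constant.
\end{itemize}

Clearly (i) implies (ii).

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
Let $M$ be a sufficiently saturated elementary extension of $(\cS,\exp)$. Fix $x\in X(M)$, and write $f$ for $f(x,\cdot)$. It suffices to obtain the formula in (iii), with parameters from $M$, on an interval around each cut of $M$ that is not realized in $M$. Indeed, finitely many of these intervals then cover all but finitely many points of $M$. A second use of compactness, together with definable choice, makes the data definable functions of $x$.

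Let $y$ realize such a cut. Identify the germs at the cut of the functions definable over $M$ in $(\cS,\exp)$ with their values at $y$. They form a differential field with field of constants $M$. This field contains a primitive $P$ of $f$. To see this, apply (ii) to the rescaled restrictions of $f$ to the compact intervals on which it is continuous.

By (B), there is a tower $F_0\subset\cdots\subset F_k$ with $P\in F_k$ as follows. The field $F_i$ is the $\cS$-definable closure of $M\cup\{y,e_1,\ldots,e_i\}$, and $e_i\notin F_{i-1}$ is the exponential or the logarithm of an element of $F_{i-1}$. The tuple $(y,e_1,\ldots,e_i)$ is independent over $M$ in $\cS$. So an $\cS$-definable relation over $M$ that holds at this point holds on an open cell around it. By the chain rule, each $F_i$ is a differential field. We show by descending induction on $i$ that
\begin{equation}\label{eq:liou}
f=Q'+\sum_jc_jG_j'/G_j\qquad\text{for some }Q,G_j\in F_i\text{ and }c_j\in M .
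\end{equation}
This holds for $i=k$, with $Q=P$.

Assume it for some $i\geq1$, and put $z=(y,e_1,\ldots,e_{i-1})$. Regard the elements of $F_i$ as $\cS$-definable $C^2$ functions of $(z,e)$ near $(z,e_i)$. If $e_i=\exp g$, put $\eta=e\,\partial_e$ and $h=g'$. If $e_i=\log g$, put $\eta=\partial_e$ and $h=g'/g$. The derivation of $F_i$ is given by the vector field $\xi=\xi_0+h\eta$, where $\xi_0$ is the vector field in $z$ that gives the derivation of $F_{i-1}$.

The form $\omega=dQ+\sum_jc_j\,dG_j/G_j$ is closed, and $\omega(\xi)=f(y)$ near $(z,e_i)$. Since $[\xi,\eta]=0$,
\[
\xi(\omega(\eta))=\eta(\omega(\xi))=0 .
\]
So $\omega(\eta)$ equals a constant $c\in M$ at $(z,e_i)$, and hence on an open cell around this point. On this cell $\omega(\xi_0)=f-ch$. Choose a definable section $e=s(z)$ of the cell, with $s>0$ in the exponential case. Let $\bar Q,\bar G_j\in F_{i-1}$ be the restrictions of $Q,G_j$ to it. Then
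\[
\bar Q'+\sum_jc_j\bar G_j'/\bar G_j=
\begin{cases}
f-cg'+cs'/s&\text{if }e_i=\exp g,\\
f-cg'/g+cs'&\text{if }e_i=\log g.
\end{cases}
\]
This gives \eqref{eq:liou} for $i-1$.

For $i=0$, apply (A) to the $G_j$. It gives $G_j'/G_j=r_j/(y-\theta)+(\log u_j)'$, and hence the required formula.
\end{proof}

\begin{lemma}\label{lem:limit}
For $P\in\C_\cS(X\times(0,1))$ there is $g\in\C_\cS(X)$ such that $g(x)=\lim_{t\to0}P(x,t)$ whenever this limit is finite.
\end{lemma}

\begin{proof}
We partition $X$ freely. By (C), for $t$ small depending on $x$, we have $P=\sum_jP_j(x,t)(\log t)^j$. Here each $P_j$ is a combination of definable functions with coefficients in $\C_\cS(X)$. For fixed $x$ the nonzero terms have different orders of growth. So a finite limit of $P$ is also the limit of $P_0$.

Write $P_0=\sum_ip_i(x)f_i(x,t)$, with $p_i$ constructible, $f_i$ definable and $f_i\sim a_i(x)t^{r_i}$. Take an $f_i$ of least exponent, and subtract multiples of it, with coefficients definable in $x$, from the others so as to raise their exponents. Set it aside and repeat, discarding functions that vanish near $0$. After finitely many steps the $r_i$ are distinct. If the limit is finite, then $p_i(x)=0$ whenever $r_i<0$. So we may take $g=\sum_{r_i=0}p_ia_i$.
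\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
We show that for each $f\in\C_\cS(X\times\RR^m)$, some constructible function equals the integral wherever the integral exists. As in Section \ref{s:main}, Fubini's theorem reduces this to $m=1$. By Lemma \ref{lem:limit}, applied at the ends of the fibers, it suffices to find a constructible primitive of $f$ in $y$ on each fat cell of some decomposition.

Constructible functions of $x$ act as constants. So let $f=g\prod_{j=1}^k\log g_j$ with $g$ and the $g_j$ definable, and induct on $k$. By (iii), $g=\partial_yQ_1+c_1/(y-\theta_1)$. Apply (A) to $y-\theta_1$ and the $g_j$, and put $L=\log|y-\theta|$. Then $g=\partial_yQ+c/(y-\theta)$ with $Q$ and $c(x)$ definable. Moreover $f$ is a constant multiple of $gL^k$, up to terms covered by the induction hypothesis. Finally,
\[
gL^k=\partial_y\Bigl(QL^k+\frac{cL^{k+1}}{k+1}\Bigr)-\frac{kQ}{y-\theta}\,L^{k-1}. \qedhere
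\]
\end{proof}

\section{Residues}\label{s:res}

In the last two sections $\cS$ is stable under integration, and definable functions may be complex-valued. A definable germ at $0$ in $\RR^n$ that is {\bf flat}, meaning $O(|x|^N)$ for all $N$, vanishes. This follows from polynomial boundedness, applied to its supremum on small spheres.

In the next two lemmas $p$ ranges over a definable set, and $\eta=\eta(p)>0$ is a definable function. The phrase ``for small $\eta$'' means ``for all $p$ with $\eta(p)$ below some positive constant''.

\begin{lemma}\label{lem:res}
Let $h(p,s)$ be definable, and let $a>b>0$ be rational. There are a rational $\kappa>0$ and definable $R(p)$, $s_0(p)$ and $Q(p,s)$ such that, for small $\eta$,
\[
h=\partial_sQ+R/s\qquad\text{on }[s_0,s_0\eta^{-\kappa}]\subset[\eta^a,\eta^b].
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:crit}(iii) to the real and imaginary parts of $h$. Cut $[\eta^a,\eta^b]$ at the endpoints of the cells, and at $|\theta|/2$ and $2|\theta|$ for all the functions $\theta$ that occur. The number of pieces is at most some $L$ independent of $p$. So the endpoints of some piece have ratio at least $\eta^{-(a-b)/L}$, which exceeds $4$ for small $\eta$.

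On this piece, for each $\theta$, either $s>2|\theta|$ or $s<|\theta|/2$. Correspondingly, $1/(s-\theta)$ equals $1/s+\partial_s\log(1-\theta/s)$ or $\partial_s\log(1-s/\theta)$. These logarithms are definable. Take $\kappa<(a-b)/L$, and choose the piece definably.
\end{proof}

\begin{lemma}\label{lem:nolog}
Let $Q(p,s)$, $c(p)$, $e(p)$ and $s_0(p)>0$ be definable, and let $\kappa>0$ be rational. Suppose that for small $\eta$ the function $Q$ is $C^1$ in $s$ on $[s_0,s_0\eta^{-\kappa}]$ and satisfies $|s\partial_sQ-c|\leq e$ there. Then $|c|\leq2e$ for small $\eta$.
\end{lemma}

\begin{proof}
Otherwise we can choose $p$ as a definable function of $\eta\to0$ with $|c|>2e$. Integrating against $ds/s$ shows that
\[
|Q(p,s_0\eta^{-\kappa})-Q(p,s_0)|/|c|
\]
lies between $\frac\kappa2\log(1/\eta)$ and $\frac{3\kappa}2\log(1/\eta)$. No definable germ has this growth.
\end{proof}

\begin{lemma}\label{lem:hol}
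Let $R$ be definable near $0\in\CC$. Suppose that for every $N$ there is $P_N\in\CC[z]$ with $R(z)=P_N(z)+O(|z|^N)$. Then $R$ is holomorphic near $0$.
\end{lemma}

\begin{proof}
The definable function $z\mapsto\limsup_{z'\to z}|R(z')-R(z)|$ is flat, so $R$ is continuous near $0$. Let $\Omega$ be the open dense set on which $R$ is $C^1$. Suppose that $\bar\partial R\neq0$ at points of $\Omega$ arbitrarily near $0$. For small $\eta$, choose definably a closed disc $\Delta\subset\Omega\cap\{|z|<\eta\}$, of radius $\rho(\eta)>0$, and a number $c(\eta)\neq0$ such that $|\bar\partial R-c|\leq|c|/2$ on $\Delta$. By Stokes' theorem,
\[
\pi\rho^2|c|\leq\Bigl|\int_{\partial\Delta}(R-P_N)\,dz\Bigr|=O(\eta^N)
\]
for all $N$. So $\rho^2|c|$ is positive, definable and flat, a contradiction. Thus near $0$ the function $R$ is continuous, and holomorphic outside finitely many points and $C^1$ arcs. By Morera's theorem it is holomorphic.
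\end{proof}

We need a classical consequence of Baire's theorem.
\begin{itemize}
\item[(D)] If $\sum_d\bigl(\sum_{|n|=d}b_n\lambda^n\bigr)z^d$ has positive radius of convergence for every $\lambda$ in a nonempty open subset of $\RR^k$, then $|b_n|\leq C^{1+|n|}$ for some $C$.
\end{itemize}
Indeed, the inner polynomials are bounded by $C_0^{1+d}$ on some cube. The coefficients of a polynomial of degree $d$ are at most $C_1^d$ times its supremum on that cube.

\begin{proposition}\label{prop:conv}
Let $E$ be the monoid generated by positive $r_1,\ldots,r_k\in K$. If a definable germ $g$ at $0^+$ has an asymptotic expansion $\sum_{\alpha\in E}a_\alpha s^\alpha$, then this series converges absolutely near $0$.
\end{proposition}

\begin{proof}
Fix $\lambda\in(0,1)^k$, and a rational $b>0$ with $4br_j\leq1$ for all $j$. For small $z\in\CC\setminus\{0\}$, put $\eta=|z|$ and
\[
h(z,s)=\frac{g(s)}{s}\prod_{j=1}^k\frac1{1-\lambda_jzs^{-r_j}},\qquad\eta^{2b}\leq s\leq\eta^b .
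\]
Let $R(z)$ and $Q(z,s)$ be given by Lemma \ref{lem:res}.

Fix $N$. In this range $s\leq\eta^b$ and $|z|s^{-r_j}\leq\eta^{1/2}$. Expand $g$ and the geometric series far enough. Then $sh$ is a finite sum of terms $a_\alpha\lambda^nz^{|n|}s^{\alpha-n\cdot r}$, up to an error that is $O(\eta^N)$ uniformly in $s$. Each term with $\alpha\neq n\cdot r$ is the image of a definable function under $s\partial_s$. Hence, for some definable $Q_N$,
\[
sh=s\partial_sQ_N+\sum_{|n|<N}a_{n\cdot r}\lambda^nz^{|n|}+O(\eta^N).
\]
Lemma \ref{lem:nolog}, applied to $Q-Q_N$, gives
\[
R(z)=\sum_{|n|<N}a_{n\cdot r}\lambda^nz^{|n|}+O(|z|^N).
\]
Put $R(0)=a_0$. By Lemma \ref{lem:hol}, $R$ is holomorphic near $0$, so its Taylor series converges. This holds for every $\lambda$, so (D) gives $|a_{n\cdot r}|\leq C^{1+|n|}$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{s:rigid}

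\begin{proof}[Proof of {\rm(i)} and {\rm(iii)}]
Let $f$ be definable and $C^\infty$, and let $c$ be a point of its domain. For $\lambda$ in a nonempty open set, the germ $s\mapsto f(c+s\lambda)$ is defined at $0^+$. Its Taylor series converges by Proposition \ref{prop:conv}. By (D), the Taylor series of $f$ at $c$ converges. Its sum is definable near $c$ and differs from $f$ by a flat function, so it equals $f$ near $c$. This proves (i).

If $K$ is not Diophantine, some finitely generated monoid $E\subset K\cap[0,+\infty)$ is not separated. Since $\cS$ expands $\Ran^K$, Lemma \ref{lem:div} applies. Here $\alpha_n\to+\infty$, so the definable germ $I_0$ has an asymptotic expansion with exponents in $E$ that does not converge absolutely for any $t>0$. This contradicts Proposition \ref{prop:conv} and proves (iii).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By the usual induction on dimension, it suffices to show that every definable $f:\RR^n\to\RR$ is analytic outside a nowhere dense definable set. Write the variables as $(x,t)$ with $t\in\RR$. Put $p=(x,t,\eta)$, and apply Lemma \ref{lem:res} to
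\[
h(p,s)=\frac{f(x,t+s)}{s-i\eta},\qquad\eta^{1/2}\leq s\leq\eta^{1/4}.
\]
By Lemma \ref{lem:nolog}, for small $\eta$,
\[
|R(x,t,\eta)-f(x,t)|\leq2\sup_s|sh(p,s)-f(x,t)| .
\]
So $R\to f$ as $\eta\to0$, locally uniformly on every open set on which $f$ is continuous.

The operator $L=\partial_t-\partial_s+i\partial_\eta$ annihilates $h$. Apply it to $h=\partial_sQ+R/s$ at the points where all the data are $C^2$. We get
\[
s\,\partial_s\bigl(R/s-LQ\bigr)=(\partial_t+i\partial_\eta)R .
\]
For $p$ outside a nowhere dense definable set $Z$, this holds for all but boundedly many $s\in[s_0,s_0\eta^{-\kappa}]$. It therefore holds on a subinterval whose endpoints have ratio $\eta^{-\kappa'}$, for a fixed rational $\kappa'>0$. Lemma \ref{lem:nolog} with $e=0$ gives $(\partial_t+i\partial_\eta)R=0$ for $p\notin Z$ and small $\eta$.

By cell decomposition, every point outside a nowhere dense definable subset of $\RR^n$ has a neighborhood $V$ such that $f$ is continuous on $V$ and $V\times(0,\eta_0)$ misses $Z$ for some $\eta_0>0$. After shrinking $V$ and $\eta_0$, the function $R$ is bounded there and holomorphic in $t+i\eta$, with real boundary values $f$. By Schwarz reflection, $f(x,\cdot)$ extends holomorphically to discs of locally uniform radius, with a locally uniform bound.

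The same holds for each of the $n$ variables. A function with such uniform extensions in each variable separately is analytic, by the theorem of Bernstein and Siciak \cite{Si}.
\end{proof}

\end{document}
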